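\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}

\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\Simp}{\mathsf{S}}
\newcommand{\Slice}{\mathsf{Sl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}

\title{Sharp Local Equivalence and Equality of Intrinsic Metrics\\
for Multiparameter Persistence Modules}
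\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matching distance on fibered bar codes is a computable lower bound for the interleaving distance between multiparameter persistence modules. Vipond showed that near a finitely presented module $M$ it loses at most a factor of $34$, and that the associated intrinsic metrics agree up to the same factor. We find the optimal form of both statements. If $N$ is any module at interleaving distance $\eps$ from $M$, then the matching distance satisfies $d_0(M,N)\geq\min\{\frac{\eps}{3},\frac{c_M}{2}-\eps\}$, where $c_M$ is the controlling constant of $M$. In two or more parameters this bound, truncated at zero, is attained for every value of $\eps$ and $c_M$. In particular the best local constant is $\frac13$. Along paths there is no loss at all: every interleaving-continuous path of $q$-tame modules has the same length in both metrics. Hence the intrinsic matching distance equals the interleaving distance. Both results hold over every field, and remain true for the uniform distance between multiparameter persistence landscapes.
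\end{abstract}

\section{Introduction}

Multiparameter persistence modules have no complete discrete invariant \cite{CZ09}. They do carry a canonical metric, the interleaving distance $d_I$ \cite{Les15}, but computing it is \textsf{NP}-hard \cite{BBK20}. In practice one often restricts modules to lines of positive slope and compares the resulting bar codes. This gives the matching distance $d_0$ \cite{CDF13}, which satisfies $d_0\leq d_I$ \cite{Lan18} and can be computed in polynomial time for two parameters \cite{KLO19}.

Non-isomorphic modules can have the same bar code on every line, so there is no global reverse inequality. Vipond found a local one. For a finitely presented module $M$, let $c_M$ be the smallest gap between coordinates of the grades in a minimal presentation. Then \cite[Theorem~4.1]{Vip20a} amounts to the inequality
\begin{equation}\label{eq:Vipond}
d_0(M,N)\geq \frac1{34}\min\Big\{\eps,\ \frac{c_M}{2}-\eps\Big\},\qquad \eps=d_I(M,N),
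\end{equation}
for finitely presented $N$. In particular $d_0\geq\frac1{34}d_I$ for distances measured from $M$ within the ball of radius $\frac{c_M}4$. Vipond deduced that the intrinsic matching distance $\hat d_0$, the infimum of the $d_0$-lengths of $d_I$-continuous paths, satisfies $\frac1{34}d_I\leq\hat d_0\leq d_I$ on finitely presented modules. We determine how much of this loss is real.

\subsubsection*{Our contributions}

Our first result is the optimal version of \eqref{eq:Vipond}. For finitely presented $M$ and an arbitrary module $N$ we prove in Theorem~\ref{thm:Local} that
\begin{equation}\label{eq:IntroLocal}
d_0(M,N)\geq \min\Big\{\frac{\eps}{3},\ \frac{c_M}{2}-\eps\Big\},\qquad \eps=d_I(M,N)<\infty.
\end{equation}
Thus for every $N$ in the closed ball of radius $\frac38c_M$ about $M$ we have
\[
\frac13\, d_I(M,N)\leq d_0(M,N)\leq d_I(M,N).
\]
For $n\geq2$ parameters and all prescribed values of $c_M$ and $\eps$, there are finitely presented modules whose matching distance is exactly the positive part of the right-hand side of \eqref{eq:IntroLocal} (Theorem~\ref{thm:Sharp}). So the constant $\frac13$ cannot be raised by shrinking the ball, and the ball cannot be enlarged while keeping the constant.

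Our second result is that the factor $3$ disappears along paths. Every $d_I$-continuous path has the same length for $d_0$ as for $d_I$, and consequently
\begin{equation}\label{eq:IntroGlobal}
\hat d_0(M,N)=d_I(M,N)
\end{equation}
(Theorem~\ref{thm:Global}). This holds for finitely presented modules, and more generally for all $q$-tame modules. The latter form a complete space \cite{BGS26} in which local equivalence fails altogether (Example~\ref{ex:NoLocal}). Without $q$-tameness, \eqref{eq:IntroGlobal} is false (Example~\ref{ex:NoTame}).

The proofs use only the ranks of internal morphisms in the direction $(1,\dots,1)$. They therefore apply equally to multiparameter persistence landscapes \cite{Vip20b} and to the erosion distance \cite{Pat18,Puu20}.

\subsubsection*{Related work}

The closest earlier work is \cite{Vip20a}, from which we take the problem, the controlling constant and the simplification functor. We know of no previous improvement of its constant for general finitely presented modules. Its argument, modelled on that of Carri\`ere and Oudot for Reeb graphs \cite{CO17}, moves a presentation of $N$ onto the grid of $M$ in several stages. We instead write down an interleaving directly.

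Equalities of intrinsic metrics are known in other settings. Beers and Grindstaff show that the intrinsic bottleneck distance on merge trees is the interleaving distance \cite{BG25}. Ayhan and Needham identify the intrinsic erosion distance on finite one-parameter diagrams with the bottleneck distance \cite{AN25}. Ali and Needham identify the intrinsic interleaving distance on rectangle-decomposable modules with the bottleneck distance \cite{AN26}. The proof for merge trees rests on a local equality of metrics, whose analogue here is false by Theorem~\ref{thm:Sharp}.

The principle that an interleaving much smaller than the spacing of a grid induces an isomorphism on that grid goes back to Lesnick \cite[Section~6]{Les15}. Majhi, Mitra and Virk use it, together with a stratification by the number of grade coordinates, to compute asymptotic dimensions \cite{MMV26}. Our Lemma~\ref{lem:Rigid} is a rigidity statement of the same kind. They also compare $d_0$ and $d_I$ within a factor of three for two-parameter modules with one generator.

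\subsection*{Outline of Content}

Section~\ref{sec:Prelims} fixes notation and defines the metrics. Section~\ref{sec:Functors} recalls the simplification functor and introduces a slicing functor, which reduces questions about $q$-tame modules to a single real parameter. Section~\ref{sec:Local} proves the local inequality and its sharpness. Section~\ref{sec:Global} proves the equality of intrinsic metrics. Section~\ref{sec:Application} treats landscapes and the erosion distance.

\section{Preliminaries}\label{sec:Prelims}

\subsection{Multiparameter Persistence Modules}

\subsubsection*{Notation}

Vector spaces are taken over an arbitrary fixed field. We order $\R^n$ coordinate-wise, write $\vee$ for the join, and write $e_1,\dots,e_n$ for the standard basis. For $a\in\R^n$ and $t\in\R$ we abbreviate $a+t(1,\dots,1)$ to $a+t$. Ranks take values in $\mathbb N\cup\{\infty\}$, and ``metric'' means extended pseudometric.

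\begin{defn}[Multiparameter Persistence Module]
A \emph{module} is a functor $M$ from the poset $\R^n$ to vector spaces. We write $M(a\leq b):M_a\to M_b$ for its internal morphisms, $\rk_M(a,b)$ for their ranks, and $\varphi_t$ for any of the maps $M(a\leq a+t)$. The module is \emph{$q$-tame} if $\rk_M(a,a+t)<\infty$ for all $a\in\R^n$ and $t>0$.
\end{defn}

For an order-convex set $I\subset\R^n$, the module $\one^I$ is one-dimensional on $I$, zero elsewhere, and has identity maps within $I$.

\begin{defn}[Interleaving Distance]
An \emph{$\eps$-interleaving} between $M$ and $N$ is a pair $(f,g)$ of families of linear maps $f_a:M_a\to N_{a+\eps}$ and $g_a:N_a\to M_{a+\eps}$, natural in $a$, such that $g_{a+\eps}f_a=\varphi_{2\eps}$ and $f_{a+\eps}g_a=\varphi_{2\eps}$. The \emph{interleaving distance} $d_I(M,N)$ is the infimum of the $\eps\geq 0$ for which one exists.
\end{defn}

Interleavings can be composed, and their parameters add.

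\begin{defn}[Matching Distance \cite{CDF13}]
Let $\Lambda$ be the set of parametrised lines $\cL(t)=b+tm$ with $b,m\in\R^n$ and $\min_i m_i=1$. The \emph{matching distance} is
\[
d_0(M,N)=\sup_{\cL\in\Lambda}d_I(M\circ\cL,N\circ\cL).
\]
\end{defn}

For $q$-tame modules, the isometry theorem \cite{CSGO16,Les15} identifies each term with the bottleneck distance on the line $\cL$. The normalisation of $m$ accounts for the usual weight of the line, so this is the standard matching distance. We prove our lower bounds for a smaller metric, whose name is explained by Lemma~\ref{lem:Landscape}.

\begin{defn}[Landscape Distance]
Modules $M$ and $N$ are \emph{$\delta$-close} if for all $a\in\R^n$ and $t\geq0$
\begin{equation}\label{eq:Close}
\rk_M(a-\delta,a+t+\delta)\leq\rk_N(a,a+t),\qquad
\rk_N(a-\delta,a+t+\delta)\leq\rk_M(a,a+t).
\end{equation}
The \emph{landscape distance} $d_\lambda(M,N)$ is the infimum of such $\delta\geq0$.
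\end{defn}

Condition \eqref{eq:Close} persists when $\delta$ increases, and $d_\lambda$ satisfies the triangle inequality. A $\delta$-interleaving on the line of direction $(1,\dots,1)$ through $a$ factors each map on the left of \eqref{eq:Close} through the map on the right. Also $\cL(t)+\eps\leq\cL(t+\eps)$, so an $\eps$-interleaving induces one on every $\cL\in\Lambda$. Hence
\begin{equation}\label{eq:Order}
d_\lambda\leq d_0\leq d_I .
\end{equation}

\subsection{Presentations and Paths}

A module is \emph{finitely presented} if it is the cokernel of a morphism between finite direct sums of free modules $\one^{[a,\infty)}$. The points $a$ which occur are the \emph{grades} of the generators and relations.

\begin{defn}[Controlling Constant \cite{Vip20a}]
Let $M$ be finitely presented, and let $\cG_M^i\subset\R$ be the set of $i^{\text{th}}$ coordinates of the grades in a minimal presentation. The \emph{controlling constant} $c_M$ is the least distance between two distinct points of the same set $\cG^i_M$. It is $\infty$ if there is no such pair.
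\end{defn}

If $a\leq b$ and $(a_i,b_i]\cap\cG_M^i=\emptyset$ for all $i$, then the same generators and relations are present at $a$ and $b$, so $M(a\leq b)$ is an isomorphism.

\begin{defn}[Length and Intrinsic Metric]
The \emph{length} of a path $\gamma$ in a metric $d$ is $\ell_d(\gamma)=\sup\sum_i d(\gamma(t_{i-1}),\gamma(t_i))$, the supremum being over finite partitions of its domain. Given a class of modules, the \emph{intrinsic metric} $\hat d(M,N)$ is the infimum of $\ell_d(\gamma)$ over $d_I$-continuous paths from $M$ to $N$ in that class, with $\inf\emptyset=\infty$.
\end{defn}

These are the admissible paths of \cite{Vip20a}. We need a standard interpolation construction; see \cite{CSGO16,BSN17}, and \cite{Vip20a,AN26} for several parameters.

\begin{lem}[Interpolation]\label{lem:Interpolation}
If $M$ and $N$ are $\eps$-interleaved, there are modules $\gamma(t)$, $t\in[0,\eps]$, with $\gamma(0)\cong M$, $\gamma(\eps)\cong N$ and $d_I(\gamma(t),\gamma(t'))\leq|t-t'|$. They are finitely presented, respectively $q$-tame, if $M$ and $N$ are.
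\end{lem}

\begin{proof}
Given the interleaving $(f,g)$, let $\gamma(t)_a$ be the cokernel of
\[
\begin{pmatrix}\varphi_{2\eps-2t}&-g\\-f&\varphi_{2t}\end{pmatrix}:
M_{a-2\eps+t}\oplus N_{a-\eps-t}\longrightarrow M_{a-t}\oplus N_{a-\eps+t}.
\]
By the interleaving identities, $(x,y)\mapsto x+gy$ identifies $\gamma(0)$ with $M$, and $(x,y)\mapsto fx+y$ identifies $\gamma(\eps)$ with $N$. Replacing $(t,a)$ by $(t',a+|t-t'|)$ weakly increases all four indices, so the internal morphisms induce a $|t-t'|$-interleaving. Both finiteness properties pass to cokernels.
\end{proof}

\section{Simplification and Slicing Functors}\label{sec:Functors}

The first functor of this section is used in both main theorems. The second is needed only in Section~\ref{sec:Global}.

\subsection{Simplification Functor}

\begin{defn}[Simplification Functor \cite{Vip20a}]
For $h>0$ put $\Simp_h(M)_a=\Ima M(a\leq a+h)$, with the internal morphisms inherited from $M$. We write $\pi:M_a\to\Simp_h(M)_a$ for the natural surjection and $\iota:\Simp_h(M)_a\to M_{a+h}$ for the inclusion. Thus $\iota\pi=\varphi_h$ and $\pi\iota=\varphi_h$.
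\end{defn}

\begin{lem}[Properties of Simplification]\label{lem:Simp}
We have $\rk_{\Simp_h(M)}(a,b)=\rk_M(a,b+h)$ and $d_I(M,\Simp_h(M))\leq h$. The functor $\Simp_h$ increases neither $d_I$ nor $d_\lambda$.
\end{lem}

\begin{proof}
The rank formula holds because $\pi$ is surjective and $\iota$ is injective, and it shows that $\Simp_h$ preserves \eqref{eq:Close}. The pair $(\varphi_h\pi,\iota)$ is an $h$-interleaving. Interleaving morphisms commute with $\varphi_h$, so they restrict to its images.
\end{proof}

\subsection{Slicing Functor}

Let $P$ be a countable poset. A \emph{$P\times\R$-module} $X$ is a functor from the product poset to vector spaces. We let translations act on the second factor only, $(p,s)+t=(p,s+t)$, and define interleavings, $d_I$ and $d_\lambda$ as before. We write $X_s$ for the functor $p\mapsto X_{p,s}$, and $X|_B$ for the restriction to $B\times\R$ when $B\subset P$. Restriction increases neither metric.

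\begin{defn}[Constructible Module]
A $P\times\R$-module $X$ is \emph{constructible} if it is pointwise finite-dimensional, $X_s=0$ for $s<0$, and for each $p$ there is a finite set $\Sigma_p\subset\R$ such that $X_{p,s}\to X_{p,s'}$ is an isomorphism whenever $(s,s']\cap\Sigma_p=\emptyset$. When $P$ is finite, a \emph{critical value} of $X$ is a number $\sigma$ such that $X_s\to X_\sigma$ is not an isomorphism for $s<\sigma$ close to $\sigma$.
\end{defn}

For finite $P$ there are finitely many critical values $\sigma_1<\dots<\sigma_k$. The module vanishes below $\sigma_1$, and its maps $X_s\to X_{s'}$ are isomorphisms within each interval $[\sigma_j,\sigma_{j+1})$, where $\sigma_{k+1}=\infty$.

For a module $M$ on $\R^n$ put $M^+_a=\varprojlim_{t>0}M_{a+t}$. The natural maps $M_a\to M^+_a\to M_{a+t}$ give a $t$-interleaving for every $t>0$, so $d_I(M,M^+)=0$.

\begin{defn}[Slicing Functor]
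For $h,R>0$, the $h\Z^n\times\R$-module $\Slice_{h,R}(M)$ is defined by
\[
\Slice_{h,R}(M)_{p,s}=\begin{cases}\Simp_h(M)^+_{p+s}&\text{if }0\leq s<R,\\0&\text{otherwise,}\end{cases}
\]
with the internal morphisms of $\Simp_h(M)^+$ inside the window $0\leq s<R$.
\end{defn}

The first assertion below is a form of the local finiteness of smoothed $q$-tame modules \cite{CSGO16}.

\begin{lem}[Properties of Slicing]\label{lem:Slice}
If $M$ is $q$-tame then $\Slice_{h,R}(M)$ is constructible. The functor $\Slice_{h,R}$ increases neither $d_I$ nor $d_\lambda$.
\end{lem}

\begin{proof}
Fix $a\in\R^n$. The space $W=\Ima M(a+\frac h2\leq a+h)$ is finite-dimensional. For $s\in[0,\frac h2]$ consider its subspaces
\[
U_s=\Ima M(a+s\leq a+h),\qquad V_s=W\cap\ker M(a+h\leq a+h+s).
\]
Both increase with $s$, so they change only finitely often. Moreover $\Simp_h(M)_{a+s}\cong U_s/(U_s\cap V_s)$, naturally in $s$. Covering $[0,R]$ by finitely many intervals of length $\frac h2$, we find that the spaces $\Simp_h(M)_{p+s}$ are finite-dimensional, and that the maps between them are isomorphisms within each component of the complement of a finite subset of $[0,R]$. Passing to $\Simp_h(M)^+$ replaces the value at $s$ by the value just above $s$. This proves constructibility.

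By Lemma~\ref{lem:Simp} and \eqref{eq:Order}, $M\mapsto\Simp_h(M)^+$ increases neither metric. Pulling back along $(p,s)\mapsto p+s$ preserves interleavings and \eqref{eq:Close}. So does truncating to the window: each required identity or inequality is trivial unless its two extreme points lie in the window, in which case all its points do.
\end{proof}

An interleaving of slices may give different maps at $(p,s+h)$ and $(p+h,s)$, although these represent the same point of $\R^n$. The next lemma shows that the discrepancies do not accumulate.

\begin{lem}[Recovering an Interleaving]\label{lem:Recover}
Let $T$ be a positive integer multiple of $h$, and let $R>2T$. If $\Slice_{h,R}(M)$ and $\Slice_{h,R}(N)$ are $T$-interleaved, then $d_I(M,N)\leq T+3h$.
\end{lem}

\begin{proof}
Put $M'=\Simp_h(M)^+$ and $N'=\Simp_h(N)^+$. By Lemma~\ref{lem:Simp} it suffices to find a $(T+h)$-interleaving between them. For $p\in h\Z^n$ and $s\in[0,T]$ we are given maps $f_{p,s}:M'_{p+s}\to N'_{p+s+T}$ and $g_{p,s}:N'_{p+s}\to M'_{p+s+T}$. When $0\leq s\leq T-h$, naturality in $p$ and then in $s$ gives
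\[
\varphi_h\,g_{p,s+h}=g_{p+h,s+h}\,\varphi_h=\varphi_h\,g_{p+h,s}.
\]
Applying this $T/h$ times yields $\varphi_hg_{p,T}=\varphi_hg_{p+T,0}$. Therefore
\begin{equation}\label{eq:Lattice}
g_{p+T+h,0}\,\varphi_h\,f_{p,0}=\varphi_h\,g_{p+T,0}\,f_{p,0}=\varphi_h\,g_{p,T}\,f_{p,0}=\varphi_{2T+h},
\end{equation}
and likewise with $f$ and $g$ exchanged. For $a\in\R^n$ let $p$ be the least point of $h\Z^n$ with $p\geq a$, and define $F_a$ as the composite
\[
M'_a\longrightarrow M'_p\xrightarrow{\ f_{p,0}\ }N'_{p+T}\longrightarrow N'_{a+T+h}.
\]
This is natural because $p$ is monotone in $a$. Define $G_a$ from $g$ in the same way. The lattice point assigned to $a+T+h$ is $p+T+h$, so \eqref{eq:Lattice} and its counterpart show that $(F,G)$ is a $(T+h)$-interleaving.
\end{proof}

\section{Sharp Local Equivalence}\label{sec:Local}

This section is devoted to the following two results.

\begin{thm}[Local Equivalence]\label{thm:Local}
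Let $M$ be a finitely presented module, and let $N$ be any module with $\eps=d_I(M,N)<\infty$. Then
\[
\min\Big\{\frac\eps3,\ \frac{c_M}2-\eps\Big\}\leq d_\lambda(M,N)\leq d_0(M,N)\leq\eps .
\]
In particular $\frac13d_I(M,N)\leq d_0(M,N)$ whenever $\eps\leq\frac38c_M$.
\end{thm}

\begin{thm}[Sharpness]\label{thm:Sharp}
Let $n\geq2$, $c\in(0,\infty)$ and $\eps\in[0,\infty)$. There are finitely presented modules $M,N$ with $c_M=c$, $d_I(M,N)=\eps$ and
\[
d_\lambda(M,N)=d_0(M,N)=\max\Big\{0,\ \min\Big\{\frac\eps3,\ \frac c2-\eps\Big\}\Big\}.
\]
\end{thm}

The proof of Theorem~\ref{thm:Local} has three steps. The rank inequalities force a simplification of $N$ to be constant on the core of each cell of the grid of $M$. A coarse interleaving then identifies it with $M$ on these cores. Finally, every point of $\R^n$ lies just below a core, which lets us extend the identification to a much finer interleaving.

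\subsection{Improving an Interleaving}

Throughout this subsection $M$ is finitely presented, $M$ and $N$ are $\delta$-close, and $(f,g)$ is an $\eta$-interleaving between them, where
\begin{equation}\label{eq:Standing}
0<3\delta\leq\eta,\qquad 2\eta+2\delta<c\leq c_M,\qquad c<\infty .
\end{equation}
Note that $c>8\delta$. We put $S=\Simp_{2\delta}(N)$.

Enlarge each $\cG_M^i$ to a set $\cG^i\subset\R$ which is unbounded in both directions and whose points are at least $c$ apart. Let $\cG=\prod_i\cG^i$. For $p\in\cG$ let $p_i^+$ be the successor of $p_i$ in $\cG^i$, and define the \emph{cell} and the \emph{core} of $p$ by
\[
C_p=\prod_i[p_i,p_i^+),\qquad K_p=\prod_i[p_i+\delta,\,p_i^+-3\delta).
\]
The cells partition $\R^n$, and the internal morphisms of $M$ within a cell are isomorphisms. We write $\lfloor a\rfloor=p$ for $a\in C_p$. This map is order preserving.

\begin{lem}[The Simplification is Constant on Cores]\label{lem:Core}
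If $a\leq b$ lie in $K_p$, then $\dim S_a=\dim M_p$ and $S(a\leq b)$ is an isomorphism.
\end{lem}

\begin{proof}
Suppose first that $b=a+t$ with $t\geq0$. By \eqref{eq:Close},
\[
\rk_M(a-\delta,b+3\delta)\leq\rk_N(a,b+2\delta)\leq\rk_M(a+\delta,b+\delta).
\]
The four points in the outer terms lie in $C_p$, so both outer terms equal $\dim M_p$. The middle term is $\rk_S(a,b)$. Taking $t=0$ gives the dimension of $S$ throughout $K_p$, and general $t$ then shows that $S(a\leq a+t)$ is an isomorphism.

For arbitrary $a\leq b$, choose $t>0$ with $b+t\in K_p$. Divide the segment from $a$ to $b$ at points $a=a^0,\dots,a^m=b$ so finely that $a^j\leq a^{j+1}\leq a^j+t$. The isomorphism $S(a^j\leq a^j+t)$ factors through $S(a^j\leq a^{j+1})$. The latter map is therefore injective, and hence bijective by dimension.
\end{proof}

\begin{lem}[Identification on Cores]\label{lem:Identify}
There are isomorphisms $\beta_a:M_p\to S_a$, for $p\in\cG$ and $a\in K_p$, such that
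\[
S(a\leq b)\,\beta_a=\beta_b\,M(p\leq q)\qquad\text{whenever }a\in K_p,\ b\in K_q,\ a\leq b .
\]
\end{lem}

\begin{proof}
By \eqref{eq:Standing} we have $p+\eta\in K_p$ and $p+2\eta+2\delta\in C_p$. The composite
\[
M_p\xrightarrow{\ f\ }N_{p+\eta}\xrightarrow{\ \pi\ }S_{p+\eta}\xrightarrow{\ \iota\ }N_{p+\eta+2\delta}\xrightarrow{\ g\ }M_{p+2\eta+2\delta}
\]
is an internal morphism of $M$ within a cell. Hence $\pi f_p$ is injective, and it is bijective by Lemma~\ref{lem:Core}. Put
\[
\beta_{p+\delta}=S(p+\delta\leq p+\eta)^{-1}\,\pi f_p,\qquad
\beta_a=S(p+\delta\leq a)\,\beta_{p+\delta}.
\]
The maps $\beta_{p+\delta}$ are natural in $p\in\cG$, being composites of natural isomorphisms. The stated identity follows, since both sides equal $S(p+\delta\leq b)\beta_{p+\delta}$.
\end{proof}

\begin{lem}[A $3\delta$-Interleaving]\label{lem:ThreeDelta}
The modules $M$ and $N$ are $3\delta$-interleaved.
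\end{lem}

\begin{proof}
For $a\in\R^n$ set
\[
p=\lfloor a\rfloor,\qquad q=\lfloor a+3\delta\rfloor,\qquad a^*=a\vee(q+\delta).
\]
All three points are monotone in $a$. Both $a_i$ and $q_i+\delta$ are smaller than $q_i^+-3\delta$, so $a^*\in K_q$. Since $q\leq a+3\delta$ we also have $a\leq a^*\leq a+4\delta$. Define $F_a:M_a\to N_{a+3\delta}$ and $G_a:N_a\to M_{a+3\delta}$ by
\begin{align*}
F_a&=N(p+3\delta\leq a+3\delta)\ \iota\ \beta_{p+\delta}\ M(p\leq a)^{-1},\\
G_a&=M(q\leq a+3\delta)\ \beta_{a^*}^{-1}\ \pi\ N(a\leq a^*).
\end{align*}
Both families are natural, by monotonicity and Lemma~\ref{lem:Identify}.

We have $\beta_{a^*}=S(q+\delta\leq a^*)\beta_{q+\delta}$ and $q+3\delta\leq a^*+2\delta\leq a+6\delta$. Hence
\begin{align*}
F_{a+3\delta}\,G_a&=N(q+3\delta\leq a+6\delta)\ \iota\ \beta_{q+\delta}\,\beta_{a^*}^{-1}\ \pi\ N(a\leq a^*)\\
&=N(a^*+2\delta\leq a+6\delta)\ \iota\pi\ N(a\leq a^*)=\varphi_{6\delta}.
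\end{align*}
Since $M(p\leq a)$ is surjective, it suffices to check the other identity at points $p\in\cG$. As $6\delta<c$, we have $\lfloor p+6\delta\rfloor=p$ and $(p+3\delta)^*=p+3\delta$. Using $\pi\iota=S(p+\delta\leq p+3\delta)$ we obtain
\[
G_{p+3\delta}\,F_p=M(p\leq p+6\delta)\ \beta_{p+3\delta}^{-1}\ \pi\iota\ \beta_{p+\delta}=\varphi_{6\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Local}]
By \eqref{eq:Order} only the first inequality needs proof. Suppose it fails, so that $3d_\lambda(M,N)<\eps$ and $2\eps+2d_\lambda(M,N)<c_M$. Then we can choose $\delta>d_\lambda(M,N)$, $\eta>\eps$ and a finite $c\leq c_M$ with $3\delta<\eps$ and $2\eta+2\delta<c$. The assumptions of this subsection hold, and Lemma~\ref{lem:ThreeDelta} gives $d_I(M,N)\leq3\delta<\eps$, a contradiction.
\end{proof}

\subsection{Extremal Modules}

In this subsection $n\geq2$, $c>0$ and $z=ce_1+ce_2$. Each term of the minimum in Theorem~\ref{thm:Local} has its own extremal example.

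\begin{ex}[A Delayed Relation]\label{ex:Three}
Let $M$ have generators $x,y$ at grades $ce_1,ce_2$, and the relation $x=y$ at grade $z$. Then $c_M=c$. For $0\leq3\delta\leq c$, let $N$ have generators $x',y'$ at $ce_1+\delta$ and $ce_2+\delta$, and the relation $x'=y'$ at $z+3\delta$. We claim that
\[
d_I(M,N)=3\delta,\qquad d_0(M,N)\leq\delta .
\]

Corresponding grades differ by at most $3\delta$, so matching $x$ with $x'$ and $y$ with $y'$ defines a $3\delta$-interleaving. Suppose $(f,g)$ is an $\eta$-interleaving with $\eta<3\delta$. As $\eta<c$, the generator $y'$ is absent at $ce_1+\eta$, and $x'$ is absent at $ce_2+\eta$. So $f(x)$ is a multiple of $x'$ and $f(y)$ is a multiple of $y'$. They must agree at $z+\eta$, where $N$ has no relation, so both vanish. Then $f=0$, although $\varphi_{2\eta}\neq0$ on $M$. This contradiction proves the first claim.

For $\cL\in\Lambda$ put $\tau(a)=\min\{t:\cL(t)\geq a\}$. Then $\tau(a\vee b)=\max\{\tau(a),\tau(b)\}$, and $\tau(a)\leq\tau(a+s)\leq\tau(a)+s$ for $s\geq0$. Restricting a presentation to $\cL$ replaces each grade $a$ by $\tau(a)$. Thus $M\circ\cL$ has the single bar $[\min\{\tau(ce_1),\tau(ce_2)\},\infty)$, while $N\circ\cL$ has the bars
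\[
[\min\{\tau(ce_1+\delta),\tau(ce_2+\delta)\},\infty)\qquad\text{and}\qquad[\tau(z+\delta),\tau(z+3\delta)).
\]
The infinite bars start within $\delta$ of each other, and the finite bar has length at most $2\delta$. This proves the second claim.
\end{ex}

The next example is a version of a familiar pair of modules with equal rank invariants; compare \cite[Example~2.1]{Vip20a}.

\begin{ex}[Equal Fibered Bar Codes]\label{ex:Equal}
Let $Q=[0,c)^n$, and put $Q_1=ce_1+Q$, $Q_2=ce_2+Q$, $Q_3=z+Q$ and $D_c=Q_1\cup Q_2\cup Q_3$. Define finitely presented modules
\[
O_c=\one^{Q_1\cup Q_3}\oplus\one^{Q_2\cup Q_3},\qquad O'_c=\one^{D_c}\oplus\one^{Q_3}.
\]
The controlling constant of $O_c$ is $c$. For any module $Z$ which vanishes on $D_c$, we claim that
\[
d_0(O_c\oplus Z,O'_c\oplus Z)=0,\qquad d_I(O_c\oplus Z,O_c'\oplus Z)=\frac c2 .
\]

No point of $Q_1$ is comparable with a point of $Q_2$. Each line therefore misses one of these cubes, and the two restrictions to it are isomorphic. Next, $\varphi_c=0$ on $O_c$ and on $O'_c$, so the zero maps form a $\frac c2$-interleaving between them. Finally suppose $(f,g)$ is an $\eta$-interleaving of the two sums with $\eta<\frac c2$. Then $f_z$ is injective, because $z+2\eta\in Q_3$. In the first module, the images of the spaces at $ce_1$ and $ce_2$ span a plane at $z$. In the second, the images of the spaces at $ce_1+\eta$ and $ce_2+\eta$ span only a line at $z+\eta$. This contradicts the naturality of $f$.
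\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:Sharp}]
By Theorem~\ref{thm:Local} it suffices to find $M$ and $N$ with $c_M=c$, $d_I(M,N)=\eps$ and $d_0(M,N)$ at most the stated value.

If $\eps\leq\frac38c$, take Example~\ref{ex:Three} with $\delta=\frac\eps3$.

If $\frac38c\leq\eps\leq\frac c2$, take $M=O_c$. Lemma~\ref{lem:Interpolation} gives a finitely presented $N$ with $d_I(O_c,N)\leq\eps$ and $d_I(N,O'_c)\leq\frac c2-\eps$. Both are equalities since $d_I(O_c,O_c')=\frac c2$. Moreover $d_0(O_c,N)=d_0(O_c',N)\leq\frac c2-\eps$.

If $\eps>\frac c2$, take $M=O_{2\eps}\oplus Z$ and $N=O'_{2\eps}\oplus Z$ with $Z=\one^{[-2c,-c)^n}$. Then $c_M=c$, and Example~\ref{ex:Equal} applies.
\end{proof}

\begin{Remark}
In Example~\ref{ex:Three} the module $M$ stays fixed as $\delta\to0$, so no neighbourhood of this $M$ admits a constant larger than $\frac13$. Theorem~\ref{thm:Sharp} concerns bounds valid for all modules with a given controlling constant, and particular modules may satisfy better ones. For $n=1$ we have $d_0=d_I$.
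\end{Remark}

\begin{ex}[Failure Without a Finite Presentation]\label{ex:NoLocal}
The sets $D_{2^{-k}}$ are pairwise disjoint. The module $M=\bigoplus_{k\geq0}O_{2^{-k}}$ is therefore pointwise finite-dimensional, and it is a $d_I$-limit of finitely presented modules. Replacing the $k^{\text{th}}$ summand by $O'_{2^{-k}}$ gives a module $N_k$ with $d_0(M,N_k)=0$ and $d_I(M,N_k)=2^{-k-1}$. So no local equivalence holds at $M$.
\end{ex}

\section{Equality of Intrinsic Metrics}\label{sec:Global}

The compactness argument of \cite{CO17,Vip20a} turns Theorem~\ref{thm:Local} into the bound $\hat d_0\geq\frac13d_I$ for finitely presented modules. A different argument gives equality, on a much larger space.

\begin{thm}[Equality of Intrinsic Metrics]\label{thm:Global}
Every $d_I$-continuous path $\gamma$ of $q$-tame modules satisfies
\[
\ell_{d_\lambda}(\gamma)=\ell_{d_0}(\gamma)=\ell_{d_I}(\gamma).
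\]
Consequently $\hat d_\lambda=\hat d_0=d_I$, both on the class of finitely presented modules and on the class of $q$-tame modules.
\end{thm}

After slicing, we may work with constructible $P\times\R$-modules. For finite $P$ we show that $d_\lambda$ and $d_I$ agree locally among modules with the same number of critical values. This number takes only countably many values, which turns out to be enough to compare lengths. For infinite $P$ we obtain interleavings on all finite subsets of $P$, and we use automorphisms to make them compatible.

\begin{lem}[Rigidity]\label{lem:Rigid}
Let $B$ be a finite poset, and let $X$ be a constructible $B\times\R$-module with $k$ critical values. There is $r>0$ such that the following hold for every constructible $B\times\R$-module $Y$ with $k$ critical values.
\begin{enumerate}[label=(\roman*)]
\item If $d_I(X,Y)<r$ then $d_I(X,Y)=d_\lambda(X,Y)$.
\item If $\eps<r$, and $(f,g)$ and $(f',g')$ are $\eps$-interleavings between $X$ and $Y$, then $(f',g')=(f\alpha,\alpha^{-1}g)$ for some automorphism $\alpha$ of $X$.
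\end{enumerate}
\end{lem}

\begin{proof}
If $k=0$ then $X=Y=0$. Otherwise let $\sigma_1<\dots<\sigma_k$ and $\tau_1<\dots<\tau_k$ be the critical values of $X$ and $Y$. Choose $r>0$ so that consecutive $\sigma_j$ are at least $4r$ apart. Let $(f,g)$ be an $\eps$-interleaving with $\eps<r$.

We first show that $|\sigma_j-\tau_j|\leq\eps$. Suppose $Y$ has no critical value in $[\sigma_j-\eps,\sigma_j+\eps]$. For $s<\sigma_j$ close to $\sigma_j$, the composite
\[
Y_{s-\eps}\xrightarrow{\ g\ }X_s\longrightarrow X_{\sigma_j}\xrightarrow{\ f\ }Y_{\sigma_j+\eps}
\]
is then an isomorphism. The first map is surjective because $X_{s-2\eps}\to X_s$ is an isomorphism, and the last is injective because $X_{\sigma_j}\to X_{\sigma_j+2\eps}$ is one. So all three maps are isomorphisms, although $\sigma_j$ is critical. Hence each of the $k$ disjoint intervals $[\sigma_j-\eps,\sigma_j+\eps]$ contains a critical value of $Y$, which must be $\tau_j$.

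It follows that $Y$ has no critical value in $(\tau_j,\sigma_j+3\eps]$. In the sequence
\[
X_{\sigma_j}\xrightarrow{\ f\ }Y_{\sigma_j+\eps}\xrightarrow{\ g\ }X_{\sigma_j+2\eps}\xrightarrow{\ f\ }Y_{\sigma_j+3\eps}
\]
both composites of consecutive maps are thus isomorphisms, and so each map is. We obtain isomorphisms $X_{\sigma_j}\cong Y_{\sigma_j+\eps}\cong Y_{\tau_j}$, natural in $j$. In other words, $X$ and $Y$ both come from one sequence $0=Z_0\to Z_1\to\dots\to Z_k$ of functors on $B$, with the $j^{\text{th}}$ arrow placed at $\sigma_j$ and at $\tau_j$ respectively. Composites of these arrows give a $\mu$-interleaving, where $\mu=\max_j|\sigma_j-\tau_j|\leq\eps$.

For (i), it remains to show that $X$ and $Y$ are not $\delta$-close for any $\delta<\mu$. Suppose they are. Consecutive critical values of either module are more than $2\mu$ apart. We use no other property of the spacing, so by symmetry we may assume $\tau_j=\sigma_j+\mu$ for some $j$. Choose $p\in B$ such that $Z_{j-1}(p)\to Z_j(p)$ is not an isomorphism, and let $\rho$ be its rank. Computing ranks along $\{p\}\times\R$, with $s<\sigma_j$ close to $\sigma_j$, we find
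\begin{align*}
\dim Z_j(p)&=\rk_X(\sigma_j,\tau_j+\delta)\leq\rk_Y(\sigma_j+\delta,\tau_j)=\rho,\\
\dim Z_{j-1}(p)&=\rk_Y(s-\delta,\sigma_j+\delta)\leq\rk_X(s,\sigma_j)=\rho .
\end{align*}
So the map is an isomorphism, a contradiction. Thus $d_I(X,Y)\leq\mu\leq d_\lambda(X,Y)$.

For (ii), the automorphisms $f_{\sigma_j}^{-1}f'_{\sigma_j}$ of $X_{\sigma_j}$ are natural in $j$. They extend to an automorphism $\alpha$ of $X$, and $f'=f\alpha$. Since $(f\alpha,\alpha^{-1}g)$ is an $\eps$-interleaving, it suffices to see that $f'$ determines $g'$. We have $g'_{\sigma_j+\eps}=\varphi_{2\eps}(f'_{\sigma_j})^{-1}$. This determines $g'_{\tau_j}$ by naturality, because $X_{\tau_j+\eps}\to X_{\sigma_j+2\eps}$ is an isomorphism. Finally, a morphism out of $Y$ is determined by its components at the $\tau_j$.
\end{proof}

The next lemma is a Mittag-Leffler argument. It uses the standard fact that units lift along a surjection $A\to A/I$ of finite-dimensional algebras. To see this, let $J$ be the radical of $A$ and let $a$ be a unit modulo $I$. Since $A/(I+J)$ is a direct factor of the semisimple algebra $A/J$, some element of $a+I$ is a unit modulo $J$, and hence a unit.

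\begin{lem}[Extending Automorphisms]\label{lem:Extend}
Let $P$ be a countable poset, $X$ a constructible $P\times\R$-module, and $B\subset P$ a finite subset. There is a finite $B'\supset B$ such that, for every automorphism $\alpha$ of $X|_{B'}$, the restriction $\alpha|_B$ extends to an automorphism of $X$.
\end{lem}

\begin{proof}
Exhaust $P$ by finite sets $B=B_0\subset B_1\subset\cdots$. The algebras $E_i=\End(X|_{B_i})$ are finite-dimensional, since an endomorphism is determined at the critical values. For fixed $i$, the images of the restrictions $E_m\to E_i$ decrease with $m$, and so stabilise to a subalgebra $E_i'$. The restrictions $E'_{i+1}\to E'_i$ are surjective. Take $B'=B_m$, where $E_m$ has image $E_0'$ in $E_0$. Then $\alpha|_B$ is a unit of $E'_0$. Lifting it successively to units of $E_1',E_2',\dots$ defines an automorphism of $X$.
\end{proof}

\begin{prop}[Paths of Constructible Modules]\label{prop:Paths}
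Let $P$ be a countable poset, and let $t\mapsto X^t$, $t\in[0,1]$, be a $d_I$-continuous path of constructible $P\times\R$-modules. Then $d_I(X^0,X^1)$ is at most the $d_\lambda$-length of the path.
\end{prop}

\begin{proof}
We may assume that the length is finite. Let $v(t)$ be the $d_\lambda$-length of the restriction to $[0,t]$. The path is $d_\lambda$-continuous, so $v$ is continuous \cite[Proposition~2.3.4]{BBI01}.

Let $B\subset P$ be finite. For each $t$, fix a finite set $B_t\supset B$ as in Lemma~\ref{lem:Extend} for $X^t$. Let $k_t$ be the number of critical values of $X^t|_{B_t}$, and let $r_t$ be a radius as in Lemma~\ref{lem:Rigid} for this module. Call $(B_t,k_t)$ the \emph{type} of $t$. There are countably many types.

A \emph{$B$-step of size $\eps$} from $t$ to $t'$ is an $\eps$-interleaving between $X^t|_B$ and $X^{t'}|_B$ of one of two kinds:
\begin{enumerate}[label=S.\arabic*]
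\item\label{S1} the restriction of an $\eps$-interleaving between $X^t$ and $X^{t'}$, where $t$ and $t'$ are arbitrary;
\item\label{S2} the restriction of an $\eps$-interleaving between $X^t|_{B_t}$ and $X^{t'}|_{B_t}$, where $t<t'$ have the same type and $v(t')-v(t)<\eps<r_t$.
\end{enumerate}
A \emph{$B$-chain} is an interleaving obtained by composing finitely many $B$-steps. Its size is the sum of their sizes. The size can be increased at will, using steps $(\varphi_\eta,\varphi_\eta)$ of kind \ref{S1}.

\medskip\noindent\emph{Claim 1. For every finite $B$, all $t_0\leq t_1$ and all $\eps>v(t_1)-v(t_0)$, there is a $B$-chain of size $\eps$ from $t_0$ to $t_1$.}

We follow the classical proof of Zygmund's monotonicity lemma for Dini derivatives (see \cite{Sak37}). Let $u(t)$ be the infimum of the sizes of $B$-chains from $t_0$ to $t$. Steps of kind \ref{S1} give $u(t_0)=0$ and $u(t')\leq u(t)+d_I(X^t,X^{t'})$ for all $t,t'$. Hence $u$ is finite and continuous. Put $w=u-v$. We must show that $w(t_1)\leq w(t_0)$.

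Suppose not. For each $y\in(w(t_0),w(t_1))$ take the last $t\in[t_0,t_1]$ with $w(t)=y$. This produces uncountably many points $t$, each satisfying
\begin{equation}\label{eq:Last}
w(t')>w(t)\quad\text{for all }t'\in(t,t_1].
\end{equation}
An uncountable set $H$ of them have the same type. A subset of $\R$ has only countably many points isolated from the right, so some $t\in H$ is a limit of larger points of $H$. Choose $t'\in H$ with $t'>t$, $d_I(X^t,X^{t'})<r_t$ and $v(t')-v(t)<r_t$. By Lemma~\ref{lem:Rigid}(i),
\[
d_I(X^t|_{B_t},X^{t'}|_{B_t})=d_\lambda(X^t|_{B_t},X^{t'}|_{B_t})\leq v(t')-v(t).
\]
There are therefore steps of kind \ref{S2} from $t$ to $t'$ of every size in $(v(t')-v(t),r_t)$. This gives $u(t')\leq u(t)+v(t')-v(t)$, contradicting \eqref{eq:Last}.

\medskip\noindent\emph{Claim 2. Given a $B$-chain, there is a finite set $B''\supset B$ such that, for every finite $B'\supset B''$, the chain is the restriction of a $B'$-chain with the same size and endpoints.}

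It suffices to treat one step, and kind \ref{S1} is immediate. Consider a step of kind \ref{S2} from $t$ to $t'$, obtained by restricting an $\eps$-interleaving $(f',g')$ defined on $B_t$. Let $B'\supset B_t$ be finite. Since $\eps>v(t')-v(t)$, Claim~1 applied to $B'$ gives a $B'$-chain $(f,g)$ of size $\eps$ from $t$ to $t'$. By Lemma~\ref{lem:Rigid}(ii), there is an automorphism $\alpha$ of $X^t|_{B_t}$ with $(f',g')=(f\alpha,\alpha^{-1}g)$ on $B_t$. By the choice of $B_t$, some automorphism $\tilde\alpha$ of $X^t$ agrees with $\alpha$ on $B$. The pair $(\tilde\alpha,\tilde\alpha^{-1})$ restricts to a $B'$-step of kind \ref{S1} and size $0$. Following it by $(f,g)$ gives the required $B'$-chain.

\medskip
Now let $\eps>v(1)$. Apply Claim~1 once and Claim~2 repeatedly. We obtain an increasing sequence of finite sets exhausting $P$, and on each of them a chain of size $\eps$ from $0$ to $1$ extending the previous one. Each identity in the definition of an interleaving involves at most two points of $P$. So these chains assemble to an $\eps$-interleaving between $X^0$ and $X^1$.
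\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Global}]
Parametrise $\gamma$ by $[0,1]$. By \eqref{eq:Order} it suffices to show $\ell_{d_I}(\gamma)\leq\ell_{d_\lambda}(\gamma)$, and we may assume that $\ell=\ell_{d_\lambda}(\gamma)$ is finite. Let $h>0$, choose $T\in h\Z$ with $\ell<T\leq\ell+h$, and choose $R>2T$. By Lemma~\ref{lem:Slice}, $t\mapsto\Slice_{h,R}(\gamma(t))$ is a $d_I$-continuous path of constructible modules of $d_\lambda$-length at most $\ell$. Its endpoints are $T$-interleaved by Proposition~\ref{prop:Paths}. Lemma~\ref{lem:Recover} then gives $d_I(\gamma(0),\gamma(1))\leq\ell+4h$. Letting $h\to0$, we get
\[
d_I(\gamma(0),\gamma(1))\leq\ell_{d_\lambda}(\gamma).
\]
Applying this to each piece of a partition and summing proves the equality of lengths.

It follows that $\hat d_\lambda=\hat d_0=\hat d_I\geq d_I$ on either class. Lemma~\ref{lem:Interpolation} gives $\hat d_I\leq d_I$.
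\end{proof}

For $n\geq2$, neither hypothesis of Theorem~\ref{thm:Global} can be omitted. A path that is merely $d_0$-continuous can jump from $O_c$ to $O'_c$ at no cost. The following example deals with tameness.

\begin{ex}[Failure Without $q$-Tameness]\label{ex:NoTame}
Let $M$ be as in Example~\ref{ex:Three}, let $M^t_a=M_{a-t}$, and let $W=\bigoplus_{a\in\R^n}\one^{[a,\infty)}$. The path $\gamma(t)=M^t\oplus W$, $t\in[0,c]$, is $d_I$-continuous. On any line, $\gamma(t)$ restricts to the sum of continuum many copies of every bar $[s,\infty)$, $s\in\R$. Hence $\ell_{d_0}(\gamma)=0$.

Suppose the endpoints are $\eta$-interleaved with $\eta<\frac c2$. The module $M^c$ vanishes at $ce_1+\eta$ and $ce_2+\eta$, so the map $\varphi_{2\eta}$ of $M$ factors through $W$. A non-zero component from $M$ to a summand $\one^{[a,\infty)}$ is non-zero on both generators, because they agree at $z$. This forces $a\leq(\eta,\dots,\eta)$. But then $M_{a+\eta}=0$, so the component from this summand back to $M$ vanishes. Thus $\varphi_{2\eta}=0$ on $M$, which is false. We conclude that $\ell_{d_I}(\gamma)\geq\frac c2$.
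\end{ex}

\section{Application to Persistence Landscapes and the Erosion Distance}\label{sec:Application}

Since our lower bounds were proved for $d_\lambda$, they also apply to invariants coarser than the fibered bar code.

\begin{defn}[Multiparameter Persistence Landscape \cite{Vip20b}]
The \emph{landscape} of $M$ is the function
\[
\lambda_M(k,a)=\sup\big(\{0\}\cup\{t\geq0:\rk_M(a-t,a+t)\geq k\}\big),\qquad k\geq1,\ a\in\R^n .
\]
In forming $\|\lambda_M-\lambda_N\|_\infty$ we use the convention $|\infty-\infty|=0$.
\end{defn}

For one parameter the next identity appears in \cite{AN25}. See \cite{FMN26} for more on multiparameter landscapes and erosion.

\begin{lem}[Landscapes and Ranks]\label{lem:Landscape}
For all modules, $d_\lambda(M,N)=\|\lambda_M-\lambda_N\|_\infty$.
\end{lem}

\begin{proof}
Let $t\geq0$. If $M$ and $N$ are $\delta$-close and $\lambda_M(k,a)>t+\delta$, then $\rk_N(a-t,a+t)\geq k$. Hence $\lambda_M\leq\lambda_N+\delta$. Conversely, suppose $\|\lambda_M-\lambda_N\|_\infty<\delta$ and $\rk_M(a-t-\delta,a+t+\delta)\geq k$. Then $\lambda_N(k,a)>t$, so $\rk_N(a-t,a+t)\geq k$. Exchanging $M$ and $N$ completes both directions.
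\end{proof}

The \emph{erosion distance} $d_E$ \cite{Pat18,Puu20} is defined by imposing \eqref{eq:Close} for all pairs $a\leq b$ in place of the pairs $a\leq a+t$. It satisfies $d_\lambda\leq d_E\leq d_I$.

\begin{cor}[Intermediate Metrics]
Let $d$ be a metric on $q$-tame modules with $d_\lambda\leq d\leq d_I$, for instance the uniform distance between landscapes or the erosion distance. Then $\hat d=d_I$. If $M$ is finitely presented and $d_I(M,N)$ is finite and at most $\frac38c_M$, then $\frac13d_I(M,N)\leq d(M,N)$.
\end{cor}

\begin{proof}
We have $\hat d_\lambda\leq\hat d\leq\hat d_I$. Apply Theorem~\ref{thm:Global}, Lemma~\ref{lem:Interpolation} and Theorem~\ref{thm:Local}.
\end{proof}

Thus $d_I$ is the only metric between $d_\lambda$ and $d_I$ that equals its own intrinsic metric. We finish with a converse to the stability of landscapes for continuous families.

\begin{cor}[Landscapes Detect Lipschitz Families]
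Let $\Theta$ be a path metric space, and let $\theta\mapsto M^\theta$ be a $d_I$-continuous family of $q$-tame modules. For any $L\geq0$, the family is $L$-Lipschitz for $d_I$ if and only if $\theta\mapsto\lambda_{M^\theta}$ is $L$-Lipschitz for the uniform distance.
\end{cor}

\begin{proof}
One direction is \eqref{eq:Order}. For the other, a path of length $l$ in $\Theta$ gives a path of modules of $d_\lambda$-length at most $Ll$. By Theorem~\ref{thm:Global}, its endpoints are at interleaving distance at most $Ll$. Now take the infimum over paths.
\end{proof}

\end{document}
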